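\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
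\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{The local heterotic SU(3) moduli space from ordinary Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De L\'azari, Lotay, S\'a Earp and Svanes showed that the moduli space of the heterotic $\SU(3)$ (Hull--Strominger) system has expected dimension zero. They established a duality for a non-standard operator $\bar D$ and appealed to a perturbative analysis of the deformations. We give a direct proof, valid for every $\alpha'\neq0$. In suitable variables the linearised F-terms are triangular, with $\delbar$ on the diagonal. The inverse function theorem then produces an obstruction map between two sums of ordinary Dolbeault groups, which have the same dimension by classical Serre duality. We also derive the duality for $\bar D$, which this argument no longer needs, from a single Leibniz rule.
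\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Supersymmetric compactifications of the heterotic string on a compact 6-manifold $X$ are described, to first order in a constant $\alpha'$, by the heterotic $\SU(3)$ system \cite{Hull,Strom}. The unknowns are an $\SU(3)$-structure on $X$ and an instanton on a bundle $E\to X$. They are coupled by the anomaly condition, which is quadratic in the curvature and need not be elliptic as an equation for the metric. It is therefore not obvious what the set of solutions looks like, even near a given one.

The main theorem of \cite{LLSS} says that this local moduli space has expected dimension zero. The argument there has two parts. First, two cohomology groups of an operator $\bar D$ are shown to be isomorphic, using four short exact sequences and a comparison of the ranks of connecting maps. Second, these groups are interpreted as deformations and obstructions, following an analysis \cite{MS} carried out up to $O(\alpha'^2)$; the obstruction map itself is not constructed. In this note we construct that map directly, in a way which bypasses both parts.

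\subsection{Results}
The following is \cite[Theorem 1.1]{LLSS}, with the correspondence between solutions and zeros made explicit.

\begin{theorem}\label{thm:main}
Let $s_0$ be a solution of the heterotic $\SU(3)$ system on a compact 6-manifold $X$, for any $\alpha'\ne0$. Then there are vector spaces $\cI$ and $\cO$ of equal finite dimension, an open neighbourhood $U$ of $0$ in $\cI$, and a smooth map $\pi:U\to\cO$ with $\pi(0)=0$, such that every solution $s$ near $s_0$ corresponds to a point $x(s)\in\pi^{-1}(0)$. The point $x(s)$ depends continuously on $s$, with $x(s_0)=0$, and it determines $s$ up to complexified symmetries.
\end{theorem}

The two spaces are sums of Dolbeault groups of $s_0$:
\begin{equation}\label{eq:IO}
\begin{aligned}
\cI&=H^{2,1}\oplus H^{3,0}\oplus H^{0,1}(\End(E))\oplus H^{0,2}\oplus H^{1,1},\\
\cO&=H^{2,2}\oplus H^{3,1}\oplus H^{0,2}(\End(E))\oplus H^{0,3}\oplus H^{1,2}.
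\end{aligned}
\end{equation}
The second line, read backwards, is the Serre dual of the first. The map $\pi$ is a true obstruction map: its zeros are exactly the small gauge-fixed solutions of the F-terms (Proposition \ref{prop:sharp}).

\begin{remark}
As in \cite[Notation 2.1 and Remark 2.9]{LLSS}, deformations obey the 3-form version of the anomaly condition, and moduli are taken modulo complexified symmetries. These notions are made precise in \eqref{eq:B} and Definition \ref{def:sym}. Remark \ref{rem:class} removes the first convention. If one divides only by diffeomorphisms and unitary gauge transformations, every nearby point still gives a zero of $\pi$. Appendix \ref{app} shows that distinct points can then be given distinct zeros when $\alpha'$ is small relative to the curvature, which is the regime in which \cite{LLSS} treats the D-terms. We do not claim this finer separation for large $\alpha'$.
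\end{remark}

In \cite{LLSS} the roles of $\cI$ and $\cO$ are played by $H^{0,1}_{\bar D}(Q)$ and $H^{0,2}_{\bar D}(Q)$, where $Q=(T^{1,0}X)^*\oplus\End(E)\oplus T^{1,0}X$ and $\bar D$ is recalled in \eqref{eq:Dbar}. We also give a short, independent proof that these groups have the same dimension, in the full generality of \cite[Theorems 1.6 and 3.3]{LLSS}.

\begin{theorem}\label{thm:Serre}
Let $X$ be a compact Hermitian $n$-fold with a holomorphic volume form $\Omega$, let $E\to X$ be a Hermitian holomorphic bundle, and let $R$ and $F$ be their Chern curvatures. Suppose that $\alpha'\neq0$ and that $T\in\Omega^{2,1}$ satisfies
\begin{equation}\label{eq:T}
\delbar T=\tfrac{\alpha'}{2}\big(\tr(R\wedge R)-\tr(F\wedge F)\big).
\end{equation}
Then $\bar D^2=0$, the groups $H^{0,p}_{\bar D}(Q)$ are finite-dimensional, and $H^{0,p}_{\bar D}(Q)\cong H^{0,n-p}_{\bar D}(Q)^*$ for all $p$.
\end{theorem}

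A solution of the heterotic $\SU(3)$ system gives the case $n=3$, $T=i\del\omega$.

\subsection{Triangularity and earlier work}
Theorem \ref{thm:main} does not require $\rd\pi(0)=0$. We may therefore invert only the diagonal part $\delbar$ of the linearised equations and let $\pi$ absorb the couplings. These couplings never have to be computed, so neither $\bar D$ nor its cohomology appears. The term $\tr(R\wedge R)$ is harmless because, for a fixed complex structure, changing the metric changes the Chern connection by a complexified symmetry.

The construction of $\pi$ follows Kuranishi's method \cite{Kur}. Nonlinear F-term equations in similar variables were derived in \cite{AOMSS}. The Chern--Simons description in \S\ref{ss:sym} comes from the theory of holomorphic string algebroids, for which a Kuranishi slice on a fixed complex manifold is constructed in \cite{GRT2}. An elliptic deformation complex for the system with an additional instanton on $TX$ was given in \cite{GRT1}. The closest precedent for working with the diagonal is \cite[Theorem 3]{MIS}, where it is used to show that the Euler characteristic of $\bar D$ vanishes.

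The nilpotency of $\bar D$ is due to \cite{MPS}, and the case $n=3$ of Theorem \ref{thm:Serre} was also treated in \cite{CMPS} under vanishing assumptions on holomorphic sections. Our proof uses a pairing with a derivative term. It is the pairing on the larger bundle of \cite{AGS,OS}, restricted to the case where the deformation of the tangent connection is $-\nabla^+W$. The same term is familiar from vertex algebroids \cite{GMS}, and an integration by parts in the proof of \cite[Theorem 3.3]{LLSS} contains it implicitly.

\subsection{The heterotic SU(3) system}
Fix a smooth Hermitian bundle $E\to X$ with structure group $\SU(r)$, and write $\End(E)$ for its trace-free endomorphisms. For another compact structure group, read the complexified adjoint bundle instead. A solution consists of a nowhere vanishing $(3,0)$-form $\Omega$, which determines the complex structure, a Hermitian form $\omega$ and a unitary connection $A$ on $E$, such that
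\begin{gather}
\rd\Omega=0,\qquad F^{0,2}=0,\label{eq:hol}\\
2i\del\delbar\omega=\alpha'\big(\tr(F\wedge F)-\tr(R\wedge R)\big),\label{eq:anom}\\
F\wedge\omega^2=0,\qquad \rd\big(|\Omega|_\omega\,\omega^2\big)=0.\label{eq:D}
\end{gather}
Here $F$ is the curvature of $A$, and $R$ is that of the Chern connection $\nabla$ on $T^{1,0}X$. Equations \eqref{eq:hol} and \eqref{eq:anom} are the F-terms, and \eqref{eq:D} are the D-terms.

Besides Hodge theory for $\delbar$, standard elliptic estimates and the inverse function theorem, we use only Serre's theorem \cite{Serre}: for a holomorphic bundle $V$ on a compact complex $n$-fold, integration gives a perfect pairing between the finite-dimensional spaces $H^{p,q}(V)$ and $H^{n-p,n-q}(V^*)$.

\section{The obstruction map}

In this section we prove Theorem \ref{thm:main}. We rewrite the F-terms, fix a gauge, and then apply the inverse function theorem.

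\subsection{Preliminaries}

\begin{notation}
A subscript $0$ marks the data of $s_0$, and ``near'' refers to the $C^\infty$ topology.
\begin{itemize}
\item Types of forms, $\delbar$, its adjoint $\delbar^*$, the Green operator $G$ and the harmonic projection $P$ all refer to $s_0$. We identify Dolbeault groups with spaces of harmonic forms.
\item A decomposable complex 3-form $\Omega$ with $\Omega\wedge\bar\Omega$ nowhere zero defines an almost complex structure, which is integrable if $\rd\Omega=0$. Its types carry the subscript $\Omega$. For $\Omega$ near $\Omega_0$ we identify $\Lambda^{p,q}_\Omega$ with $\Lambda^{p,q}$ by projection.
\item For $(\Omega,\omega)$ near $(\Omega_0,\omega_0)$, let $j:T^{1,0}X\to T^{1,0}_\Omega X$ be the unitary part of the projection. We use $j$ to regard the Chern connection of $(\Omega,\omega)$ as a connection on $T^{1,0}X$.
\item On $T^{1,0}X\oplus E$ we use direct sum connections $\theta=(\nabla,A)$, with curvature $\Theta$, and the weighted trace $\Tr=\alpha'(\tr_E-\tr_{T^{1,0}X})$.
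\end{itemize}
\end{notation}

The relative Chern--Simons form is
\begin{equation}\label{eq:CS}
\CS(\theta+\beta,\theta)=\Tr\big(2\beta\wedge\Theta+\beta\wedge\rd_\theta\beta+\tfrac23\beta^3\big).
\end{equation}
It satisfies $\rd\CS(\theta,\theta_0)=\Tr\Theta^2-\Tr\Theta_0^2$, and expanding \eqref{eq:CS} gives
\begin{equation}\label{eq:cocycle}
\CS(\theta+\beta,\theta_0)=\CS(\theta+\beta,\theta)+\CS(\theta,\theta_0)+\rd\Tr\big(\beta\wedge(\theta-\theta_0)\big).
\end{equation}
Write $\rd^c=\frac i2(\delbar-\del)$, each solution using its own complex structure. Relative to $s_0$, the 3-form version of the anomaly condition reads
\begin{equation}\label{eq:B}
2\rd^c\omega-2\rd^c\omega_0=\CS(\theta,\theta_0)+\rd B
\end{equation}
for a real 2-form $B$. A \emph{solution near $s_0$} is a quadruple $s=(\Omega,\omega,A,B)$ near $(\Omega_0,\omega_0,A_0,0)$ which satisfies \eqref{eq:hol}--\eqref{eq:D} and \eqref{eq:B}. Smallness of $B$ is no restriction, since a small exact form has a small primitive.

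\subsection{F-terms and complexified symmetries}\label{ss:sym}
Put $\tau_0=-2i\del\omega_0$, so that $\rd\tau_0=\Tr\Theta_0^2$ by \eqref{eq:anom}. To a triple $(\Omega,\theta,Z)$, where $Z$ is a complex 2-form and $\theta$ need not be unitary, we associate
\[
\tau=\tau_0+\CS(\theta,\theta_0)+\rd Z,\qquad\text{which satisfies}\quad \rd\tau=\Tr\Theta^2 .
\]
We say that the triple \emph{solves the F-terms} if
\begin{equation}\label{eq:Fterms}
\rd\Omega=0,\qquad \Theta^{0,2}_\Omega=0,\qquad \tau^{0,3}_\Omega=\tau^{1,2}_\Omega=0 .
\end{equation}
Every solution $s$ gives such a triple, with $Z=B-i(\omega-\omega_0)$. Indeed, \eqref{eq:B} then says that $\tau=2\rd^c\omega-i\,\rd\omega$, and this form has type $(2,1)_\Omega$.

\begin{definition}\label{def:sym}
The \emph{complexified symmetries} are generated by the following moves on solutions of \eqref{eq:Fterms}.
\begin{enumerate}
\item[(S1)] \emph{Diffeomorphisms and complex gauge transformations.} Let $\Phi_t$, $0\le t\le1$, be a path of automorphisms of the smooth complex bundles $T^{1,0}X$ and $E$, starting at the identity and covering diffeomorphisms $f_t$. On $X\times[0,1]$ set $\Xi=f^*\tau-\tau_0-\CS(\Phi^*\theta,\theta_0)$. Replace the triple by
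\[
\Big(f_1^*\Omega,\ \Phi_1^*\theta,\ Z+\int_0^1(\del_t\lrcorner\,\Xi)\,\rd t\Big).
\]
\item[(S2)] \emph{Change of connection with the same holomorphic structure.} For $\beta$ of type $(1,0)_\Omega$, replace $(\theta,Z)$ by $\big(\theta+\beta,\ Z-\Tr(\beta\wedge(\theta-\theta_0))\big)$.
\item[(S3)] \emph{Shifts of $Z$.} Add to $Z$ an exact form or a form of type $(2,0)_\Omega$.
\end{enumerate}
\end{definition}

These moves preserve \eqref{eq:Fterms}. In (S1), the form $\Xi$ is closed and restricts to $\rd Z$ at $t=0$, so the homotopy formula shows that the new $\tau$ is $f_1^*\tau$. In (S2), $\Theta^{0,2}_\Omega$ is unchanged, and by \eqref{eq:cocycle} the form $\tau$ changes by $\CS(\theta+\beta,\theta)$. Each term in \eqref{eq:CS} then has holomorphic degree at least two. The case of (S3) is clear. None of the moves changes the isomorphism class of $(X,\Omega)$ together with the holomorphic bundle $E$.

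\subsection{Gauge fixing}
Our variables are
\[
y=(\mu,\chi,a,b,\kappa)\in\Omega^{2,1}\oplus\Omega^{3,0}\oplus\Omega^{0,1}(\End(E))\oplus\Omega^{0,2}\oplus\Omega^{1,1}.
\]
A decomposable form near $\Omega_0$ is locally a multiple of $\bigwedge_l(\rd z^l+W^l)$, with $W^l$ of type $(0,1)$. Hence for small $y$ there is a unique such form $\Omega_y$ with $(3,0)$-part $\Omega_0+\chi$ and $(2,1)$-part $\mu$. Let $\omega_y$ be the $(1,1)_{\Omega_y}$-part of $\omega_0$. Let $\nabla_y$ be the Chern connection of the almost Hermitian structure $(\Omega_y,\omega_y)$, carried to $T^{1,0}X$ by the corresponding map $j_y$. It is a smooth function of the 1-jet of $(\mu,\chi)$. We define the triple
\[
c(y)=\big(\Omega_y,\ (\nabla_y,A_0+a),\ b+\kappa\big).
\]

\begin{lemma}\label{lem:gauge}
Fix $k$. Every solution $s$ near $s_0$ is related by complexified symmetries to $c(y)$ for a smooth $y=y(s)$ with $\delbar^*y=0$. The map $s\mapsto y(s)$ is continuous into $C^{k+2}$, and $y(s_0)=0$.
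\end{lemma}

\begin{proof}
We take three steps, each with a small parameter $w$. No step disturbs the components of $y$ obtained before it.

(1) For $w=v\lrcorner\Omega_0\in\Omega^{2,0}$, with $v$ of type $(1,0)$, let $f=\exp(v+\bar v)$ and write $f^*\Omega=\Omega_y$. This defines $\mu$ and $\chi$. Lift $f$ to $E$ by $A_0$-parallel transport, and to $T^{1,0}X$ by $j^{-1}\circ\rd f\circ j_y$. The lift is near the identity, so it ends a short path, to which we apply (S1). The new connection on $T^{1,0}X$ is the Chern connection of $(\Omega_y,f^*\omega)$, carried over by $j_y$. It differs from $\nabla_y$ by a form of type $(1,0)_{\Omega_y}$, which we remove by (S2).

(2) For $w\in\Omega^0(\End(E))$, apply (S1) to the path $e^{tw}$. Since $\Lambda^1=\Lambda^{1,0}_{\Omega_y}\oplus\Lambda^{0,1}$, a unique move (S2) on $E$ brings the connection to the form $A_0+a$.

(3) For $w\in\Omega^{0,1}\oplus\Omega^{1,0}$, add $\rd w$ to $Z$. Since $\Lambda^2=\Lambda^{2,0}_{\Omega_y}\oplus\Lambda^{0,2}\oplus\Lambda^{1,1}$, adding a unique $(2,0)_{\Omega_y}$-form brings $Z$ to the form $b+\kappa$.

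We choose the three parameters so that, in turn, $\delbar^*\mu=0$, $\delbar^*a=0$ and $\delbar^*(b,\kappa)=0$; the condition $\delbar^*\chi=0$ is automatic. At $s=s_0$ and $w=0$, the derivatives of $\mu$, $a$ and $(b,\kappa)$ with respect to their parameters are
\[
\delbar w,\qquad \delbar w,\qquad\big(\delbar w^{0,1},\ \delbar w^{1,0}+\del w^{0,1}\big).
\]
So each equation linearises to $\delbar^*\delbar$, up to a strictly triangular term in (3). This is an isomorphism from $\im\delbar^*\cap C^{m+2,1/2}$ to $\im\delbar^*\cap C^{m,1/2}$. Each equation is $C^1$ in $w$ in these norms, because the data being transformed are controlled in a stronger norm. The implicit function theorem therefore gives a small $w\in\im\delbar^*$, depending continuously on $s$. Each step loses finitely many derivatives, so it suffices to start with $m$ large. Finally, adding $\delbar\delbar^*w=0$ to each equation makes it elliptic, so $w$ is smooth.
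\end{proof}

\subsection{Proof of the main theorem}
Using the types defined by $\Omega_y$, and the form $\tau$ of $c(y)$, set
\begin{align*}
\cF(y)&=\big((\rd\Omega_y)^{2,2},\ (\rd\Omega_y)^{3,1},\ F_{A_0+a}^{0,2},\ \tau^{0,3},\ \tau^{1,2}\big)\\
&\in\Omega^{2,2}\oplus\Omega^{3,1}\oplus\Omega^{0,2}(\End(E))\oplus\Omega^{0,3}\oplus\Omega^{1,2}.
\end{align*}
The form $\rd\Omega_y$ has no other components, and when it vanishes the curvature of $\nabla_y$ has type $(1,1)$. Thus $c(y)$ solves the F-terms if and only if $\cF(y)=0$.

Fix a large $k$. Let $\mathcal Y$ be the Banach space of those $y$ with $\mu,\chi\in C^{k+1,1/2}$ and $a,b,\kappa\in C^{k,1/2}$. The extra derivative on $\mu$ and $\chi$ ensures that $\nabla_y\in C^{k,1/2}$. Hence $\cF$ is a smooth map from a neighbourhood of $0$ in $\mathcal Y$ to the space in which each component has one derivative fewer, and $\cF(0)=0$.

\begin{lemma}\label{lem:tri}
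We have $\rd\cF(0)=\delbar+N$, where $N$ is bounded and strictly triangular: its $i$th component depends only on the first $i-1$ components of $y$.
\end{lemma}

\begin{proof}
Since $\Omega_y=\Omega_0+\chi+\mu$ to first order and $\rd\Omega_0=0$, the first two components linearise to $\delbar\mu$ and $\delbar\chi+\del\mu$. The third is independent of $(b,\kappa)$, and equals $\delbar a+a\wedge a$ when $\mu=\chi=0$. The last two equal $\delbar b$ and $\delbar\kappa+\del b$ when $\mu=\chi=a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define a smooth map from a neighbourhood of $0$ in $\mathcal Y$ to $\mathcal Y$ by
\begin{equation}\label{eq:Psi}
\Psi(y)=Py+\delbar G\delbar^*y+\delbar^*G\cF(y).
\end{equation}
By Lemma \ref{lem:tri} and the Hodge decomposition, $\rd\Psi(0)=1+\delbar^*GN$. This is invertible because $(\delbar^*GN)^5=0$. Hence $\Psi$ has a smooth inverse near $0$.

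The harmonic forms in the source and target of $\cF$ are the spaces $\cI$ and $\cO$ of \eqref{eq:IO}. On a small neighbourhood $U$ of $0$ in $\cI$, define
\[
\pi(x)=P\cF\big(\Psi^{-1}(x)\big)\in\cO .
\]
Then $\pi$ is smooth and $\pi(0)=0$.

Let $s$ be a solution near $s_0$, let $y=y(s)$ be given by Lemma \ref{lem:gauge}, and put $x(s)=Py$. Since $\delbar^*y=0$ and $\cF(y)=0$, we have $\Psi(y)=x(s)$. Therefore $\pi(x(s))=0$. Moreover $x(s)$ determines $y=\Psi^{-1}(x(s))$, and so determines $s$ up to complexified symmetries.

Finally, Serre duality pairs the $i$th summand of $\cI$ with the $(6-i)$th summand of $\cO$. For the middle summand we use $\Omega_0$ and the trace form on $\End(E)$. Hence $\dim\cI=\dim\cO<\infty$.
\end{proof}

The converse is not part of Theorem \ref{thm:main}, but it shows that $\pi$ loses no F-term equation.

\begin{prop}\label{prop:sharp}
For $U$ small enough, $\Psi^{-1}$ identifies $\pi^{-1}(0)$ with a neighbourhood of $0$ in the set $\{y\in\mathcal Y:\delbar^*y=0,\ \cF(y)=0\}$.
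\end{prop}

\begin{proof}
One inclusion was shown above. Conversely, let $\pi(x)=0$ and $y=\Psi^{-1}(x)$, and write $\cF_1,\dots,\cF_5$ for the components of $\cF(y)$. The three terms of \eqref{eq:Psi} are orthogonal, so $\delbar^*y=0$ and $\delbar^*\cF_i=0$. Since also $P\cF_i=0$, we have $\|\cF_i\|_{L^2_1}\le C\|\delbar\cF_i\|_{L^2}$.

The identity $\rd(\rd\Omega_y)=0$ bounds $\delbar\cF_1$ and $\delbar\cF_2+\del\cF_1$ in $L^2$ by $C\|y\|\,\|(\cF_1,\cF_2)\|_{L^2_1}$. For small $y$ this forces $\cF_1=\cF_2=0$. The $(0,3)_{\Omega_y}$-part of the Bianchi identity for $A_0+a$ then bounds $\delbar\cF_3$ by $C\|y\|\,\|\cF_3\|_{L^2_1}$, so $\cF_3=0$. Next, $\delbar\cF_4=0$ for degree reasons, so $\cF_4=0$. Lastly, $\rd\tau=\Tr\Theta^2$ now has no $(1,3)_{\Omega_y}$-part, which gives $\cF_5=0$ in the same way.
\end{proof}

\begin{remark}\label{rem:class}
If only \eqref{eq:anom} is imposed, then \eqref{eq:B} holds after a small $\rd$-harmonic 3-form $\zeta$ is added to its right-hand side. Replace $\tau_0$ by $\tau_0+\zeta$ and carry $\zeta$ through the proof as a parameter. Then $\pi$ is a smooth function of $(x,\zeta)$, and the conclusion of Theorem \ref{thm:main} holds with $H^3(X,\mathbb R)$ added to both $\cI$ and $\cO$, the new component of $\pi$ being zero. The interpretation as an expected dimension refers to fixed $\zeta$.
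\end{remark}

\section{Serre duality}

In this section we prove Theorem \ref{thm:Serre}. From the previous section we keep only the notation $\Tr$.

\subsection{The operator \texorpdfstring{$\bar D$}{barD}}
We work in holomorphic coordinates and frames, and omit wedge signs. Let $\Gamma_j$ be the matrices of the Chern connection of $X$. Define $(0,1)$-forms $R_j$, $F_j$ and $T_{jl}=-T_{lj}$ by
\[
R_j=\delbar\Gamma_j,\qquad F=\rd z^jF_j,\qquad T=\tfrac12\rd z^j\rd z^lT_{jl},
\]
and put $\Theta_j=\diag(R_j,F_j)$. Then $\delbar\Theta_j=0$, and \eqref{eq:T} becomes
\begin{equation}\label{eq:Tlocal}
\delbar T_{jl}=\Tr(\Theta_j\Theta_l).
\end{equation}
For $s=(\kappa,\gamma,W)\in\Omega^{0,p}(Q)$, the Bismut derivative of $W$ is the globally defined endomorphism-valued form
\[
(\nabla^+W)^m{}_l=\del_lW^m+\Gamma_j{}^m{}_lW^j .
\]
Set $\hat s=\diag(-\nabla^+W,\gamma)$. The operator of \cite[Definition 2.8]{LLSS} is then
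\begin{equation}\label{eq:Dbar}
\bar Ds=\big(\delbar\kappa_j+\Tr(\Theta_j\hat s)+T_{lj}W^l,\ \ \delbar\gamma+F_jW^j,\ \ \delbar W\big).
\end{equation}
Differentiating the formula for $\nabla^+W$ gives $\delbar\nabla^+W=\nabla^+\delbar W+R_jW^j$, and hence
\begin{equation}\label{eq:hat}
\widehat{\bar Ds}=\delbar\hat s+\Theta_jW^j .
\end{equation}
It follows that $\bar D^2s=\big((\Tr(\Theta_j\Theta_l)-\delbar T_{jl})W^l,0,0\big)$, which vanishes by \eqref{eq:Tlocal}.

\subsection{An invariant pairing}
For $Q$-valued forms $s$ and $s'$, define the scalar form
\[
\langle s,s'\rangle=\kappa_jW'^j+W^j\kappa'_j-\Tr(\hat s\,\hat s').
\]

\begin{lemma}\label{lem:Leibniz}
If $s$ has degree $p$, then $\delbar\langle s,s'\rangle=\langle\bar Ds,s'\rangle+(-1)^p\langle s,\bar Ds'\rangle$.
\end{lemma}

\begin{proof}
By \eqref{eq:Dbar} and \eqref{eq:hat}, the right-hand side minus the left-hand side is
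\begin{align*}
&\Tr(\Theta_j\hat s)W'^j+T_{lj}W^lW'^j-\Tr(\Theta_jW^j\hat s')\\
&\qquad+(-1)^p\big(-\Tr(\hat s\,\Theta_j)W'^j+W^jT_{lj}W'^l+W^j\Tr(\Theta_j\hat s')\big).
\end{align*}
Moving the 1-forms $\Theta_j$ and $T_{lj}$ to the front removes the sign $(-1)^p$. As $T_{lj}$ is skew, each term in the second line then cancels the corresponding term in the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Serre}]
Let $C=(\Omega^{0,\bullet}(Q),\bar D)$, and let $*$ denote the algebraic dual, which commutes with taking cohomology. By Lemma \ref{lem:Leibniz} and Stokes' theorem,
\[
\lambda:C^p\to(C^{n-p})^*,\qquad\lambda(s)(s')=\int_X\langle s,s'\rangle\wedge\Omega,
\]
is a chain map up to sign. Filter $C$ by the subcomplexes
\[
C_0=0\ \subset\ C_1=\{\gamma=W=0\}\ \subset\ C_2=\{W=0\}\ \subset\ C_3=C .
\]
The quotients are the Dolbeault complexes of $(T^{1,0}X)^*$, $\End(E)$ and $T^{1,0}X$, so $C$ has finite-dimensional cohomology.

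Since $C_1$ and $C_2$ are orthogonal, $\lambda$ maps $C_i$ into $(C/C_{3-i})^*$. The induced maps $C_i/C_{i-1}\to(C_{4-i}/C_{3-i})^*$ are obtained by integrating $\kappa_jW'^j$, $-\alpha'\tr(\gamma\gamma')$ and $W^j\kappa'_j$ against $\Omega$. These are ordinary Serre pairings, so they induce isomorphisms on cohomology. By the five lemma, applied for $i=2$ and then for $i=3$, so does $\lambda$.
\end{proof}

\appendix
\section{The D-terms}\label{app}

Here we use the D-terms to separate solutions which are related by complexified symmetries but are not isomorphic. The smallness condition below also appears in \cite[\S2.4]{LLSS} and \cite{CPY}.

\begin{prop}
There is a universal $\varepsilon>0$ with the following property. If $|\alpha'|\sup|R_0|<\varepsilon$, then there are a finite-dimensional space $\cK$ and a continuous map $s\mapsto q(s)\in\cK$, with $q(s_0)=0$, such that $(x(s),q(s))$ determines $(\Omega,\omega,A)$ up to diffeomorphisms and unitary gauge transformations.
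\end{prop}

Thus, with $\cI\oplus\cK$, $\cO\oplus\cK$ and $\pi\oplus0$, the correspondence in Theorem \ref{thm:main} separates points of the ordinary moduli space. The summand $\cK$ serves only this purpose.

\begin{proof}
Steps (1) and (2) of Lemma \ref{lem:gauge} carry $s$ to the form $\Omega_y$, the holomorphic structure defined by $A_0+a$, a Hermitian form with $(1,1)$-part $\omega_0+\sigma$, and a metric $h_0e^\eta$ on $E$. The variables $y$ and $u=(\sigma,\eta)$ are small, and they determine $(\Omega,\omega,A)$ up to the stated equivalence. Write \eqref{eq:anom} and \eqref{eq:D}, with the last equation covariantly differentiated once, as a system $\mathcal E(y,u)=0$ of second order in $u$. Let $L$ be its linearisation in $u$ at $(0,0)$.

We claim that $L$ has injective symbol. Take a unitary coframe whose first element is the $(1,0)$-part of the given unit covector $\xi$, up to scale, and let $(\sigma,\eta)$ lie in the kernel of the symbol. The instanton equation gives $\eta=0$. The balanced equation gives
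\[
\xi\wedge\big(2\omega_0\wedge\sigma-\tfrac12(\tr\sigma)\,\omega_0^2\big)=0,
\quad\text{that is,}\quad
\sigma_{1\bar2}=\sigma_{1\bar3}=0,\quad\sigma_{1\bar1}=\sigma_{2\bar2}+\sigma_{3\bar3}.
\]
Hence $|\sigma|\le\sqrt3\,|\sigma'|$, where $\sigma'$ is the block with indices in $\{2,3\}$. The anomaly condition gives $\xi^{1,0}\wedge\xi^{0,1}\wedge(\sigma+\alpha'\rho)=0$, where $\rho$ is bilinear in $R_0$ and $\sigma$. Hence $|\sigma'|\le C|\alpha'||R_0||\sigma|$ with $C$ universal. For small $\varepsilon$ we obtain $\sigma=0$, proving the claim.

So $\cK=\ker L$ is finite-dimensional, and its $L^2$-projection $P_\cK$ satisfies
\[
\|v\|_{L^2_2}\le C\big(\|Lv\|_{L^2}+|P_\cK v|\big)\quad\text{for all }v.
\]
Put $q(s)=P_\cK u$. Two solutions with the same $x$ have the same $y$. The difference $v=u'-u$ then satisfies $\tilde Lv=0$, where $\tilde L=\int_0^1\del_u\mathcal E(y,u+tv)\,\rd t$ has coefficients uniformly close to those of $L$. If they also have the same $q$, the estimate gives $\|v\|_{L^2_2}\le C\|(L-\tilde L)v\|_{L^2}\le\frac12\|v\|_{L^2_2}$, and so $v=0$.
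\end{proof}

\end{document}
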